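\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}

\title{A short proof of the Iwao--Tokihiro theorem\\ by Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iwao and Tokihiro showed that the branch points of the spectral curve of the
periodic discrete Toda equation ultradiscretize to the row lengths of the
Young diagram of the periodic box-ball system. We prove this by a short
induction. The branch points are the squared singular values of two cyclic
bidiagonal matrices, and one step of Gaussian elimination in these matrices
removes one row of the diagram. The original statement also asserts that the
branch points are always distinct. We show that this clause is false as printed,
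and that it holds for every state, for small values of the parameter, once one
initial value is doubled.
\end{abstract}

\section{The theorem}

A \emph{state} is a cyclic word
$w=1^{Q_1}0^{W_1}\cdots 1^{Q_N}0^{W_N}$, where $N$ and all $Q_n,W_n$ are
positive integers and $\sum Q_n<\sum W_n$. Its $2N$ maximal runs of equal
letters are its \emph{blocks}. A \emph{round} of $10$-elimination
simultaneously deletes all cyclically adjacent pairs $10$. Let $p_r$ be the
number of pairs deleted in round $r$. The \emph{Young diagram} of $w$ has
columns of heights $N=p_1\ge p_2\ge\cdots$. We number its rows from the bottom
and write their lengths as $\ell_1\le\dots\le\ell_N$.

Given positive $N$-periodic sequences $I_n,V_n$, let $x_n$ and $y_n$ be the
solutions of
\begin{equation}\label{rec}
 f_{n+1}=(\lam-I_{n+1}-V_n)f_n-I_nV_nf_{n-1}
\end{equation}
with $(x_0,x_1)=(0,1)$ and $(y_0,y_1)=(1,0)$. The \emph{spectral curve} is
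$\mu^2=\Delta(\lam)^2-4m^2$, where
\[
 \Delta=x_{N+1}+y_N,\qquad m=\prod_{n=1}^N\sqrt{I_nV_n}.
\]
The \emph{standard data} of $w$ are $I_n=e^{-Q_n/\ep}$ and $V_n=e^{-W_n/\ep}$,
for $\ep>0$. We write $f\asymp g$ if $|f/g|$ stays between two positive
constants as $\ep\to+0$.

\begin{theorem}\label{main}
Let $w$ be a state. Take its standard data, or more generally any positive data
with $I_n\asymp e^{-Q_n/\ep}$, $V_n\asymp e^{-W_n/\ep}$ and
$\prod V_n<\prod I_n$. Then the $2N$ roots of $\Delta^2-4m^2$ are real, and in
increasing order they satisfy
\begin{equation}\label{order}
 0<\lam_0^-<\lam_0^+\le\lam_1^-<\lam_1^+\le\dots\le\lam_{N-1}^-<\lam_{N-1}^+ .
\end{equation}
Moreover $\lam_j^\pm\asymp e^{-\ell_{N-j}/\ep}$. In particular,
\[
 -\lim_{\ep\to+0}\ep\log\lam_j^\pm=\ell_{N-j}\qquad(0\le j\le N-1).
\]
\end{theorem}

The main theorem of Iwao and Tokihiro \cite[Theorem 2.3]{IT} is this limit
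formula for the standard data, together with \eqref{order} with every inequality
strict. That strictness can fail. The next theorem gives a counterexample and
restores the clause.

\begin{theorem}\label{simple}
\leavevmode
\begin{enumerate}
\item[(a)] For the standard data of $w=100100$, the polynomial $\Delta^2-4m^2$
has a double root for every $\ep>0$.
\item[(b)] For the standard data of a state with distinct row lengths, all roots
are simple for small $\ep$.
\item[(c)] Let $w$ be any state. Multiply $I_1$ in its standard data by any fixed
$\kappa>1$, for example $\kappa=2$. Then all roots are simple for all but
finitely many $\ep$.
\end{enumerate}
\end{theorem}

The change in (c) is explicitly permitted by \cite[Remark 2.1]{IT} and is covered
by Theorem~\ref{main}. With it, every assertion of the original theorem holds for
every state and all small $\ep$.

\paragraph{Previous proofs.}
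Let $A_1,\dots,A_{2N}$ be the block lengths in cyclic order. The proof in
\cite{IT} quotes the reality and positivity of the roots, expands the
coefficients of $\Delta$, and passes from coefficients to roots. This reduces the
theorem to the identity
\begin{equation}\label{minplus}
 \ell_1+\dots+\ell_k=\min\Bigl\{\sum_{i\in S}A_i:\
 S\subset\mathbb Z/2N,\ |S|=k,\ \text{no two elements adjacent}\Bigr\}.
\end{equation}
That identity is the hard step. It is proved in \cite[Appendix A.1]{IT} by
building a forest from the whole elimination history and analysing the minimizing
sets $S$. Takagi \cite[Theorem 13]{Ta} gave a detailed proof of \eqref{minplus},
valid for real block lengths. It uses the same forests, together with his Close
Packing and Forest Realization Lemmas. I know of no simpler earlier proof.

\paragraph{What is new.}
The proof of Theorem~\ref{main} below works with the roots directly. It needs no
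formula for the coefficients, no minimization and no forests. Blocks of equal
length need no separate treatment. It also proves that the roots are real and
positive. The only inequality it takes from linear algebra is
\begin{equation}\label{sv}
 \sigma_k(XMY)\le\|X\|\,\sigma_k(M)\,\|Y\|,
\end{equation}
where $\sigma_1\ge\sigma_2\ge\cdots$ are the singular values and $\|\cdot\|$ is
the operator norm. This is immediate from the textbook formula
$\sigma_k(M)=\min\{\|M-K\|:\operatorname{rank}K<k\}$. Identity \eqref{minplus}
becomes a short consequence of the proof (Section~\ref{cons}). The correction in
Theorem~\ref{simple} also appears to be new.

\paragraph{Ideas from elsewhere.}
Deleting a shortest block is the Takahashi--Satsuma method of identifying
solitons \cite{TS}, in the form described in \cite{FG}. The same rule is the
decimation step of strong-disorder renormalization \cite{LMF}. In the
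non-periodic case, Kobayashi and Tsujimoto \cite{KT} related soliton lengths to
the Smith form of a bidiagonal matrix, using conserved quantities and the
long-time sorting of solitons. Reading the orders of singular values from a
factorization with bounded factors is the argument of Kaveh and Makhnatch
\cite{KM}. Lemma~\ref{floquet} is the classical determinant formula for periodic
Jacobi matrices (compare \cite[Section 2.1]{Ta}). No result of these papers is
assumed.

\section{Proof of Theorem \ref{main}}

For $z\in\mathbb R^{2N}$, define the $N\times N$ cyclic bidiagonal matrix $B(z)$
by
\[
 (B(z)v)_n=z_{2n-1}v_{n-1}+z_{2n}v_n\qquad(n\in\mathbb Z/N).
\]
In the variables $(\xi_1,\dots,\xi_{2N})=(u_1,v_1,\dots,u_N,v_N)$, with
$\xi_0=\xi_{2N}$, its bilinear form is
\begin{equation}\label{form}
 u^{T}B(z)v=\sum_{i=1}^{2N}z_i\,\xi_{i-1}\xi_i .
\end{equation}
A cyclic shift of $z$ therefore only permutes the rows and columns of $B(z)$ and
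possibly transposes it. It does not change the singular values.

Put $t=e^{-1/(2\ep)}$.

\begin{lemma}\label{key}
Let a state $w$ have block lengths $A_1,\dots,A_{2N}$ in cyclic order, starting
from any block. If $z_i\asymp t^{A_i}$ for all $i$, with arbitrary signs, then
$\sigma_k(B(z))\asymp t^{\ell_k}$ for $1\le k\le N$.
\end{lemma}

\begin{proof}
We use induction on $N$. If $N=1$, the diagram is one row of length
$\min(A_1,A_2)$. Since $A_1\ne A_2$, we have
$B(z)=z_1+z_2\asymp t^{\min(A_1,A_2)}$.

Let $N\ge2$. Shift the indices so that $b=A_2$ is a smallest block length. Delete
the second block and the next $b$ letters. This removes $b$ ones and $b$ zeros,
so it leaves a state $w'$, with block lengths
\[
 A'=(A_1-A_2+A_3,\ A_4,\ \dots,\ A_{2N}).
\]

\emph{The diagram loses its bottom row.}
A round of elimination removes exactly one letter from every block. All blocks of
$w$ and $w'$ have length at least $b$. So each of the first $b$ rounds deletes
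$N$ pairs from $w$ and $N-1$ pairs from $w'$. After these rounds the two words
coincide: the first three blocks of $w$ leave $(A_1-b)+(A_3-b)$ equal letters,
the first block of $w'$ leaves the same letters, and the other blocks are common
to both. Hence $\ell_1=b$, and the rows of $w'$ are $\ell_2,\dots,\ell_N$.

\emph{The matrix loses a pivot.}
The first three terms of \eqref{form} can be rewritten as
\[
 z_1\xi_0\xi_1+z_2\xi_1\xi_2+z_3\xi_2\xi_3
 =z_2\Bigl(\xi_1+\frac{z_3}{z_2}\xi_3\Bigr)\Bigl(\xi_2+\frac{z_1}{z_2}\xi_0\Bigr)
 -\frac{z_1z_3}{z_2}\,\xi_0\xi_3 .
\]
The last term here and the remaining terms of \eqref{form} make up the bilinear
form of $B(z')$ in the variables $\xi_3,\dots,\xi_{2N}$, where
\[
 z'=(-z_1z_3/z_2,\ z_4,\ \dots,\ z_{2N}).
\]
Writing $E_{ij}$ for the matrix units, we obtain $B(z)=P^TDR$ with
\[
 D=\begin{pmatrix}z_2&0\\0&B(z')\end{pmatrix},\qquad
 P=\mathrm{Id}+\frac{z_3}{z_2}E_{12},\qquad
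 R=\mathrm{Id}+\frac{z_1}{z_2}E_{1N}.
\]
Since $A_2$ is minimal, $z_3/z_2$ and $z_1/z_2$ stay bounded as $\ep\to+0$. So do
$P^{\pm1}$ and $R^{\pm1}$, because inverting only changes the sign of the
off-diagonal entry. Applying \eqref{sv} in both directions gives
$\sigma_k(B(z))\asymp\sigma_k(D)$.

Now $z'_i\asymp t^{A'_i}$, so the induction hypothesis applies to $w'$ and $z'$.
The singular values of $D$ are therefore
\[
 |z_2|\asymp t^{\ell_1},\quad \sigma_1(B(z'))\asymp t^{\ell_2},\quad\dots,\quad
 \sigma_{N-1}(B(z'))\asymp t^{\ell_N}.
\]
Sorting this list preserves these estimates, since
$t^{\ell_1}\ge\dots\ge t^{\ell_N}$ and the $k$-th largest entry of a list is
monotone in every entry. Thus $\sigma_k(D)\asymp t^{\ell_k}$.
\end{proof}

\begin{lemma}\label{floquet}
Let $B_\pm=B(\pm\sqrt{I_1},\sqrt{V_1},\sqrt{I_2},\sqrt{V_2},\dots,\sqrt{I_N},\sqrt{V_N})$
and $H_\pm=B_\pm^TB_\pm$. Then $\det(\lam-H_\pm)=\Delta(\lam)\mp2m$.
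\end{lemma}

\begin{proof}
Let $z$ be the vector defining $B_\pm$. Put $a_n=I_{n+1}+V_n$ and
$c_n=z_{2n-1}z_{2n}$. Then $c_n^2=I_nV_n$, $\prod c_n=\pm m$, and
\begin{equation}\label{jacobi}
 (H_\pm v)_n=c_nv_{n-1}+a_nv_n+c_{n+1}v_{n+1}\qquad(n\in\mathbb Z/N).
\end{equation}
For $N=1$ the determinant is $\lam-a_1-2c_1$. For $N=2$ it is
$(\lam-a_1)(\lam-a_2)-(c_1+c_2)^2$. By \eqref{rec}, both equal
$\Delta-2\prod c_n$.

For $N\ge3$, the matrix $\lam-H_\pm$ is a tridiagonal matrix plus two corner
entries $-c_1$. Let $T_{r,s}$ be the principal minor of the tridiagonal part on
the indices $r,\dots,s$. Expansion along the last row gives the recurrence
\eqref{rec}, so $x_{N+1}=T_{1,N}$ and $y_N=-c_1^2T_{2,N-1}$. Now expand
$\det(\lam-H_\pm)$ over permutations. The terms using neither corner sum to
$x_{N+1}$, and those using both sum to $y_N$. The terms using exactly one corner
come from the two cyclic shifts, and each equals
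$(-1)^{N-1}\prod(-c_n)=\mp m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma~\ref{floquet}, the roots of $\Delta-2m$ are $\alpha_k=\sigma_k(B_+)^2$
and the roots of $\Delta+2m$ are $\beta_k=\sigma_k(B_-)^2$. They are positive,
because
\[
 |\det B_\pm|\ge\prod\sqrt{I_n}-\prod\sqrt{V_n}>0 .
\]
These two real-rooted polynomials have the same derivative. By Rolle's theorem,
its roots $\gamma_1\ge\dots\ge\gamma_{N-1}$ satisfy
\[
 \min(\alpha_k,\beta_k)\ge\gamma_k\ge\max(\alpha_{k+1},\beta_{k+1}).
\]
Also $\alpha_k\ne\beta_k$, since $m\neq0$. This proves \eqref{order}, with
$\{\lam_{N-k}^-,\lam_{N-k}^+\}=\{\alpha_k,\beta_k\}$. Finally, Lemma~\ref{key}
gives $\alpha_k\asymp\beta_k\asymp t^{2\ell_k}=e^{-\ell_k/\ep}$.
\end{proof}

For example, the state used in \cite[Appendix A.1]{IT} reduces as
\[
 (5,3,\underline1,2,6,12)\longrightarrow(5,\underline4,6,12)
 \longrightarrow(\underline7,12).
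\]
Its rows are $1,4,7$, and it has two roots of each of the orders $e^{-1/\ep}$,
$e^{-4/\ep}$, $e^{-7/\ep}$.

\section{Proof of Theorem \ref{simple}}

Put $q=e^{-1/\ep}$.

(a) Here $N=2$, $I_1=I_2=q$ and $V_1=V_2=q^2$. With $X=\lam-q-q^2$, the
recurrence gives $x_3=X^2-q^3$ and $y_2=-q^3$. Also $m=q^3$. Hence
\[
 \Delta^2-4m^2=(X^2-2q^3)^2-4q^6=X^2(X^2-4q^3),
\]
and $\lam=q+q^2$ is a double root.

(b) If $\ell_{N-j}>\ell_{N-j-1}$, then $\lam_j^+/\lam_{j+1}^-\to0$ by
Theorem~\ref{main}. So for small $\ep$ every inequality in \eqref{order} is
strict.

(c) The discriminant of the monic polynomial $\Delta^2-4m^2$ is a polynomial in
$q$. It suffices to show that it is nonzero at $q=1$. There $I_1=\kappa$ and all
the other data equal $1$.

The factors $\Delta\mp2m$ have no common root. By Lemma~\ref{floquet}, a multiple
root would thus be a multiple eigenvalue $\lam$ of one of the symmetric matrices
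$H_\pm$. Then $N\ge2$, and some eigenvector $v\ne0$ has $v_0=v_N=0$. By
\eqref{jacobi},
\[
 v_{n-1}+2v_n+v_{n+1}=\lam v_n\quad(1\le n\le N-1),
 \qquad v_{N-1}\pm\sqrt\kappa\,v_1=0 .
\]
The first $N-1$ equations determine $v$ from $v_1$, so $v_1\neq0$. They are also
invariant under the reflection $n\mapsto N-n$. The reflection of $v$ is therefore
a multiple of $v$, and it has the same norm. Hence $|v_{N-1}|=|v_1|$, and the
last equation forces $\kappa=1$, a contradiction. \qed

\section{Consequences of the proof}\label{cons}

Nothing in this section is needed above.

\paragraph{Proof of \eqref{minplus}.}
Take $z_i=t^{A_i}$. By the Cauchy--Binet formula, the $k$-th elementary symmetric
function of the numbers $\sigma_j(B(z))^2$ equals the sum of the squared
$k\times k$ minors of $B(z)$. By Lemma~\ref{key}, it is
$\asymp t^{2(\ell_1+\dots+\ell_k)}$.

By \eqref{form}, the nonzero terms of these minors correspond to the sets $S$ of
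$k$ disjoint edges of a $2N$-cycle. For $k<N$, each minor has at most one such
term, because a disjoint union of paths has at most one perfect matching. The sum
of squares is then $\sum_S\prod_{i\in S}t^{2A_i}$. For $k=N$ it is
$(t^{\sum Q_n}\pm t^{\sum W_n})^2$. Comparing lowest powers of $t$ gives
\eqref{minplus}. \qed

\paragraph{Real block lengths.}
For positive real lengths, let all blocks shrink at unit speed, with blocks of
the same letter merging when they meet. The height of the diagram at abscissa $r$
is the number of blocks of ones at time $r$. This is the diagram of
\cite[Section 2.4]{Ta}. The proof of Lemma~\ref{key} applies with the time
interval $[0,b)$ in place of the first $b$ rounds. So Theorem~\ref{main} and
\eqref{minplus} hold for real lengths, which recovers \cite[Theorem 13]{Ta}.

\end{document}
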